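# Exact isospectrality in supersymmetric quantum mechanics with excited generating states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the supersymmetric (susy) partner generated by the $m$-th excited state of a one-dimensional Hamiltonian with discrete spectrum can reproduce that spectrum. The partner splits into $m+1$ branches, and Robnik proposed that only the lowest $m+1$ levels are lost. We prove that this holds for no potential and no $m\ge1$, even if the levels of all branches are pooled. At least $c\sqrt E$ levels below a large energy $E$ are lost, unless $m=2$ and the interval is bounded. In that case at least four levels are lost, and this bound is attained: we construct smooth potentials whose singular partner has exactly the levels $E_4,E_5,\dots$, each once. A $C^1$ variant has the levels $2,8,16,22,25,36,49,\dots$, and its partner has the levels $25,36,49,\dots$. The method extends to transformations of any order. On the line or half-line, a partner generated by finitely many eigenstates loses only finitely many levels if and only if it is nonsingular.

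## 1 Introduction

The factorization method (Infeld and Hull 1951, Crum 1955), known since Witten (1981) as susy quantum mechanics, removes the ground state of a Hamiltonian and preserves all its other levels. Krein (1957) and Adler (1994) found the sets of eigenstates that can be removed together without creating singularities. For other sets, García-Ferrero and Gómez-Ullate (2015) counted the singularities under a non-degeneracy assumption.

Robnik (1997) generated the superpotential by a single excited state $\psi_m$ and stated that the partner retains all levels above $E_m$. Robnik and Liu (1997) applied this to further potentials. The argument assumes that the transformed eigenfunction $A\psi_n$ is normalizable, but this function has a pole at every node of $\psi_m$ where $\psi_n\neq0$. For example, in the infinite well $(0,\pi)$ with $m=1$, both branches have the levels $16,36,64,\dots$ instead of $9,16,25,\dots$.

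This difficulty is known. Singular superpotentials can destroy the degeneracy partly or completely (Jevicki and Rodrigues 1984, Panigrahi and Sukhatme 1993; see section 12 of Cooper, Khare and Sukhatme 1995). The known remedies change the problem:

- Márquez, Negro and Nieto (1998) and Marquette (2012) insert walls into the original Hamiltonian.
- Das and Pernice (1999) regularize the superpotential, and Berger and Ussembayev (2010) modify the factorization.
- Znojil (2002) moves off the real axis, and Grinevich and Novikov (2009) use an indefinite metric.

These works leave open whether the unmodified singular partner, in the ordinary Hilbert space, can ever be isospectral apart from finitely many levels. We answer this for every $m$. To our knowledge, both the general obstruction and the exception to it are new.

## 2 Supersymmetric formalism with nodes

We use units with $\hbar^2/2\mu=1$. Let $H_-=-d^2/dx^2+V$ on an interval $(a,b)$, bounded or not, with $V$ real and locally integrable and with separated self-adjoint boundary conditions. We assume that the spectrum is discrete and bounded below, $E_0<E_1<\cdots$. The eigenfunction $\phi=\psi_m$ has nodes $y_1<\dots<y_m$. Put

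$$A=\frac d{dx}-\frac{\phi'}{\phi},\qquad V_+=V-2\Big(\frac{\phi'}{\phi}\Big)'=2\Big(\frac{\phi'}{\phi}\Big)^2-V+2E_m. \tag{1}$$

A *branch* is the Friedrichs realization of $-d^2/dx^2+V_+$ on one nodal interval. There is no choice of boundary condition at a node, because the solution $1/\phi$ is not square integrable there. The partner $H_+$ is the direct sum of the branches.

A level of $H_-$ is *lost* if it belongs to no branch. The loss is *persistent* if there is a $T$ such that $[t^2,(t+T)^2]$ contains a lost level for every large $t$. In that case at least $c\sqrt E$ levels below a large energy $E$ are lost, with $c>0$.

**Theorem 1.** *Let $m\ge1$.*

*(a) The loss is persistent unless $m=2$ and $(a,b)$ is bounded.*

*(b) At least four levels are always lost.*

*(c) If $(a,b)$ is bounded, $V$ is integrable and both ends are Dirichlet, then the indices of the lost levels have lower density at least $1/4$.*

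*(d) There are potentials on $(-\pi/2,\pi/2)$ whose partner for $m=2$ has exactly the levels $E_4,E_5,\dots$, all simple. For these potentials $V-2(x+\pi/2)^{-2}$ is smooth on the closed interval, and the condition at $\pi/2$ is of Robin type.*

For smooth $V$ we also treat a finite set $S$ of eigenstates. Let $W$ be their Wronskian and let $V_S=V-2(\log|W|)''$. The branches are now the Friedrichs realizations between consecutive zeros of $W$ and the ends.

**Theorem 2.** *Let $V$ be smooth on $(a,b)$. Then $W$ has a finite number $p$ of distinct zeros. If $p=0$, no level outside $S$ is lost. If $p\ge1$, the loss is persistent unless $p$ is even and $L=b-a$ is finite. If moreover $V$ is integrable, the loss is persistent unless the branches have, in some order, the lengths*

$$L/2,\ L/4,\ \dots,\ L/2^p,\ L/2^p. \tag{2}$$

Thus, on an unbounded interval, the regularity studied by Krein and Adler is also necessary for isospectrality. We prove everything except Theorem 1(d) in this section.

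### The branches

The first lemma is the known principle behind the insertion of walls. Let $H_j$ be the restriction of $H_-$ to the $j$-th nodal interval, with Dirichlet conditions at the nodes. Its ground state is $\phi$.

**Lemma 1.** *For $m\ge1$, the $j$-th branch has the levels of $H_j$ other than $E_m$.*

*Proof.* Give $A$ its maximal domain on this interval, so that $A^*$ is a minimal operator. Then $A^*A+E_m$ is a self-adjoint realization of $-d^2/dx^2+V$. Its boundary conditions are separated, since its domain is stable under smooth cutoffs that are constant near the ends. Its domain contains $\phi$, and this determines those conditions. Hence it equals $H_j$.

The operator $AA^*+E_m$ is the Friedrichs realization of $-d^2/dx^2+V_+$. The nonzero spectra of $A^*A$ and $AA^*$ coincide (Deift 1978). Finally, $\ker A^*=0$ because $1/\phi$ is not square integrable. ∎

We use the following standard facts (Teschl 2014, Eckhardt *et al* 2013, Atkinson 1981). There are nontrivial solutions $F_a(x,E)$ and $F_b(x,E)$, real entire in $E$, that satisfy the conditions at $a$ and $b$ respectively. The zeros of $\Delta=F_a'F_b-F_aF_b'$ are the $E_n$, and they are simple. The Weyl functions

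$$M_a(x)=-F_a'/F_a,\qquad M_b(x)=F_b'/F_b$$

are Herglotz functions of $E$, that is, they map the upper half-plane into itself. Each equals $-\kappa+o(1)$ as $E=-\kappa^2\to-\infty$.

**Lemma 2.** *Let $F$ be holomorphic on the disc $|z-x|\le R$, with $x$ real. If $|F|\le C|\mathrm{Im}\,z|^{-n}$ on the boundary, then $|F|\le C(3/R)^n$ for $|z-x|\le R/2$.*

*Proof.* On the boundary, $|(z-x)^2-R^2|=2R|\mathrm{Im}\,z|$. Apply the maximum principle to $((z-x)^2-R^2)^nF$. ∎

Call a meromorphic function *tempered* if it is $O(|E|^n|\mathrm{Im}\,E|^{-n'})$ for large $|E|$, for some $n,n'$. Rational functions and real meromorphic Herglotz functions are tempered, and so are their sums and products. By Lemma 2 and Liouville's theorem, *a tempered function with finitely many poles is rational*.

### Cutting the interval

Take points $a=y_0<y_1<\dots<y_{p+1}=b$ with $p\ge1$, and put $L_j=y_{j+1}-y_j$. At each interior point impose a condition

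$$\ell_jf:=P_j(E)f(y_j)+Q_j(E)f'(y_j)=0, \tag{3}$$

where $P_j,Q_j$ are coprime real polynomials. A Dirichlet cut is $P_j=1$, $Q_j=0$. Let $f_j$ be the solution with $f_j(y_j)=-Q_j$ and $f_j'(y_j)=P_j$. The eigenvalues of the $p+1$ pieces are the zeros of

$$\Delta_0=\ell_1F_a,\qquad \Delta_j=\ell_{j+1}f_j\quad(1\le j<p),\qquad \Delta_p=\ell_pF_b.$$

The poles of

$$D(E)=\Delta_0\Delta_1\cdots\Delta_p/\Delta$$

are simple, and they are exactly the levels of $H_-$ that belong to no piece.

**Proposition.** *Suppose that for each $\nu\ge2$ there is a $t_\nu\ge\nu^2$ such that $D(k^2)$ has no pole for $|k-t_\nu|\le\nu$. Then:*

*(i) $p$ is even and $L<\infty$;*

*(ii) if all cuts are Dirichlet, then $p=2$;*

*(iii) if $V$ is integrable, then the lengths are those in (2).*

*Proof.* Write $E=k^2$ with $k=t+z$, where $t\to+\infty$ and $z$ stays in a bounded set. All error terms are uniform in such $z$.

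**Step 1: amplitudes.** For a solution $f$ put $f^\pm=f\pm f'/(it)$. By the usual Volterra estimates, the matrix carrying $(f^+,f^-)$ from $x$ to $x'$ is

$$\mathrm{diag}\big(e^{ik(x'-x)},e^{-ik(x'-x)}\big)+O(1/t) \tag{4}$$

on every compact subinterval. Define

$$w_a=\frac{F_a^+}{F_a^-}=\frac{it-M_a}{it+M_a},\qquad w_b=\frac{F_b^-}{F_b^+}=\frac{it-M_b}{it+M_b}.$$

Both have modulus less than 1 for $\mathrm{Im}\,E>0$. For $\mathrm{Im}\,z>0$ and $x<x'<b$, equation (4) gives

$$w_b(x)=e^{2ik(x'-x)}w_b(x')+O(1/t), \tag{5}$$

and the mirror relation holds for $w_a$.

If $\deg P_j>\deg Q_j$, put $\epsilon_j=1$ and $\alpha_j=P_j(t^2)$. Otherwise put $\epsilon_j=-1$ and $\alpha_j=itQ_j(t^2)$. In both cases $\alpha_j^2$ is real, and at $y_j$

$$\ell_jf=\frac{\alpha_j}2\big[f^++\epsilon_jf^-+o(|f^+|+|f^-|)\big],\qquad (f_j^+,f_j^-)=\frac{\alpha_j}{it}\big[(\epsilon_j,-1)+o(1)\big].$$

**Step 2: the form of $D$.** For $\mathrm{Im}\,z>0$ put

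$$u_0=-\epsilon_1w_a(y_1),\qquad u_j=\epsilon_j\epsilon_{j+1}e^{2ikL_j}\quad(1\le j<p),\qquad u_p=-\epsilon_pw_b(y_p).$$

Step 1 gives

$$\begin{aligned}
\Delta_0&=\tfrac12\alpha_1\epsilon_1F_a^-(y_1)\,[1-u_0+o(1)],\\
\Delta_j&=\frac{\alpha_j\alpha_{j+1}\epsilon_{j+1}}{-2it}\,e^{-ikL_j}\,[1-u_j+o(1)],\\
\Delta_p&=\tfrac12\alpha_pF_b^+(y_1)\,e^{ik(y_p-y_1)}\,[1-u_p+o(1)],\\
\Delta&=-\tfrac{it}2F_a^-(y_1)F_b^+(y_1)\,[1-w_a(y_1)w_b(y_1)].
\end{aligned}$$

Divide $D$ by the real number $C(t)=(2t)^{-p}\prod_{j=1}^p\epsilon_j\alpha_j^2$. This gives

$$D_t(z):=\frac{D((t+z)^2)}{C(t)}=i^p\,\frac{\prod_{j=0}^p(1-u_j)+o(1)}{1-w_a(y_1)w_b(y_1)}. \tag{6}$$

By (5), $w_a(y_1)w_b(y_1)=\prod_ju_j+o(1)$. Also $D_t(\bar z)=\overline{D_t(z)}$.

The numerator in (6) is bounded. The real part $h(E)$ of the denominator is positive and harmonic for $\mathrm{Im}\,E>0$. At $E_*=(t+i)^2$ it is bounded below independently of $t$, by (5). Harnack's inequality gives

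$$h(E)\ge h(E_*)\,\frac{\mathrm{Im}\,E\;\mathrm{Im}\,E_*}{|E-\bar E_*|^2}\ge c\,\mathrm{Im}\,z .$$

Thus $|D_t(z)|\le C/|\mathrm{Im}\,z|$ on each bounded set, uniformly for large $t$.

**Step 3: the limit.** Take $t=t_\nu$. Then $D_t$ is holomorphic for $|z|\le\nu$, so Lemma 2 makes the sequence locally bounded. Pass to a subsequence along which $D_t$ converges to an entire function $D_\infty$ and each $u_j$ converges in the upper half-plane. We keep the notation $u_j$ for the limits. By (5),

$$|u_j(z)|\le e^{-2L_j\mathrm{Im}\,z}\qquad(0\le j\le p),$$

where the right side is zero if $L_j=\infty$.

Equation (6) now gives $|D_\infty|\le C(1+1/|\mathrm{Im}\,z|)$ on the whole plane. By Lemma 2, applied to unit discs centred on the real axis, $D_\infty$ is bounded. It is therefore a real constant. Letting $\mathrm{Im}\,z\to+\infty$ shows that this constant is $i^p$. Hence $p$ is even and

$$\prod_{j=0}^p(1-u_j)=1-\prod_{j=0}^pu_j. \tag{7}$$

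**Step 4: consequences.** For $1\le j<p$ the limit is

$$u_j(z)=\sigma_j\zeta_je^{2izL_j},\qquad \sigma_j=\epsilon_j\epsilon_{j+1},\qquad \zeta_j=\lim_\nu e^{2it_\nu L_j}.$$

If $L=\infty$, the right side of (7) is 1. But $p\ge2$, and $1-u_1$ tends to zero at some real point while the other factors are bounded by 2. This contradiction proves (i).

Evaluate (7) at $z=-t_\nu+i\eta$ and let $\nu\to\infty$. Then $u_j\to\sigma_jX^{L_j}$ for $1\le j<p$, where $X=e^{-2\eta}$. For Dirichlet cuts all these $\sigma_j$ equal 1, so

$$1-X^L\le4\prod_{j=1}^{p-1}\big(1-X^{L_j}\big).$$

Letting $X\to1$ gives $p\le2$, which proves (ii).

If $V$ is integrable, (4) holds up to $a$ and $b$. The end conditions have the form (3) with constant coefficients, so they define signs $\epsilon_0$ and $\epsilon_{p+1}$. We have $w_a(a)\to-\epsilon_0$ and $w_b(b)\to-\epsilon_{p+1}$, so $u_0$ and $u_p$ have the same form as the other $u_j$. Therefore

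$$\prod_{j=0}^p\big(1-\sigma_jX^{L_j}\big)=1-\Big(\prod_{j=0}^p\sigma_j\Big)X^L\qquad(0<X<1).$$

We finish with the generating function argument familiar from exact covering systems. At $X=1$ the right side is at most 2 and vanishes at most simply. So exactly one $\sigma_j$ equals $+1$; call the corresponding length $L_*$. The identity becomes

$$(1-X^{L_*})\prod_{\sigma_j=-1}(1+X^{L_j})=1-X^L.$$

The lowest positive power of $X$ on the left must cancel. Hence $L_*$ is the smallest length and exactly one other length equals it. Combine these two factors into $1-X^{2L_*}$ and repeat. The lengths are $L_*,L_*,2L_*,\dots,2^{p-1}L_*$, which proves (iii). ∎

### Proof of Theorem 1(a)–(c)

Make Dirichlet cuts at the nodes of $\phi$. By Lemma 1, the lost levels are $E_m$ and the poles of $D$. If the loss is not persistent, the hypothesis of the Proposition holds. This proves (a).

For (b) we may assume that $m=2$ and that only finitely many levels are lost. Put $M_1=-f_1'(y_2)/f_1(y_2)$ and $M_2=M_b(y_2)$. Constancy of the Wronskian of $f_1$ and $F_b$ gives

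$$-\frac1{M_1+M_2}=\frac{f_1(y_2)F_b(y_2)}{F_b(y_1)},\qquad D=\frac1{\big(M_a(y_1)+M_b(y_1)\big)(M_1+M_2)}. \tag{8}$$

So $D$ is a product of two Herglotz functions and has finitely many poles. It is therefore rational. Since $D\sim-1/(4E)$ as $E\to-\infty$, it has one more pole than it has zeros.

At $E_2$ all three $\Delta_j$ vanish, while $\Delta$ has a simple zero. Hence $D$ has a double zero there, and so it has at least three poles. These and $E_2$ are four lost levels.

For (c), we have $\sqrt{E_n}=(n+1)\pi/L+o(1)$, and the levels of $H_j$ satisfy $\sqrt E\in(\pi/L_j)\mathbb Z+o(1)$. If $E_n$ belongs to branch $j$, then $(n+1)L_j/L$ is within $o(1)$ of an integer.

For irrational $L_j/L$, such $n$ have density zero by equidistribution. For rational $L_j/L$ with reduced denominator $q_j$, all large such $n$ satisfy $q_j\mid n+1$. Here $q_j\ge2$ and $\sum1/q_j\le1$. The integers divisible by no $q_j$ have density at least $\prod(1-1/q_j)$ (Heilbronn 1937, Rohrbach 1937). Since $1-x\ge4^{-x}$ on $[0,\frac12]$, this product is at least $1/4$. ∎

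### Proof of Theorem 2

Let $Bf$ be the Wronskian of the states in $S$ and $f$, divided by $W$. At any energy other than those of $S$, the map $B$ is a bijection from solutions for $V$ to solutions for $V_S$ on each interval where $W\ne0$ (Crum 1955). We consider only such energies.

**The ends.** Let $\phi$ be the first state in $S$. Choose $x_0$ such that $\phi$ has no zero in $(a,x_0]$, and impose at $x_0$ the Robin condition satisfied by $\phi$. The factorization in the proof of Lemma 1 applies on $(a,x_0)$. Hence the Friedrichs partner there has discrete spectrum bounded below, and its real solutions have no zeros near $a$.

Apply $A$ to solutions cut off near $x_0$. This shows that $A$ carries solutions obeying the old condition at $a$ to solutions obeying the Friedrichs condition. In particular this holds for the remaining states in $S$, so the step can be repeated.

The Wronskian $W$ is the product of the successive generating functions. It therefore has no zeros near $a$, and $BF_a$ obeys the Friedrichs condition at $a$. The same holds at $b$. If $p=0$, then $B\psi_n$ is an eigenfunction for every $\psi_n\notin S$.

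**The zeros.** Let $W(y)=0$ and put $\xi=x-y$. A nonzero combination of states in $S$ solves a linear differential equation with smooth coefficients, so it vanishes at $y$ to finite order. Taking a basis with distinct orders shows that $W=\xi^\beta\widetilde W$, with $\beta\ge1$, $\widetilde W$ smooth and $\widetilde W(y)\neq0$.

Thus the zeros are isolated, $p$ is finite, and $V_S-2\beta/\xi^2$ is smooth near $y$. On either side of $y$, the solutions that are square integrable near $y$ form a one-dimensional space. Every branch has discrete spectrum.

The function $Bf$ is square integrable near $y$, on either side, exactly when its numerator vanishes to order $\beta$. Eliminate the higher derivatives of $f$ by the Schrödinger equation. This requirement becomes $\beta$ linear conditions on $(f(y),f'(y))$, whose coefficients are real polynomials in $E$.

Their matrix has rank exactly one at each energy under consideration. Its rows are therefore polynomial multiples of one coprime pair $(P,Q)$, and the conditions reduce to (3). (A related correspondence at end points is developed by Guliyev (2020b).)

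Apart from the energies of $S$, the lost levels are thus the poles of $D$. The Proposition completes the proof. ∎

### Shape invariance

Robnik (1997) knew no example of shape invariance with $m>0$. Robnik and Liu (1997) observed that the new poles obstruct it on a fixed interval. It also fails branch by branch.

Suppose that $H^{(0)},\dots,H^{(3)}$ have continuous potentials. Suppose also that, for $n=0,1,2$, every branch of the partner of $H^{(n)}$ is a copy of $H^{(n+1)}$, up to translation, reflection and an energy shift.

Say that a finite end has *strength* $l$ if $\xi^2V\to l(l+1)$, where $\xi$ is the distance to that end. A node produces ends of strength 1. At an end of strength $l\ge1$, an eigenfunction satisfies $\xi\,\partial_\xi\phi/\phi\to l+1$, by the Poincaré–Perron theorem in the variable $\log\xi$. So (1) raises the strength to $l+1$.

It follows that $H^{(1)}$ has an end of strength 1, and $H^{(2)}$ has strengths $\{1,2\}$. The two outer branches of the partner of $H^{(2)}$ then have strengths $\{1,2\}$ and $\{1,3\}$. They cannot both be copies of $H^{(3)}$.

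## 3 The example of an isospectral singular partner

We now prove Theorem 1(d). The nodes will be $y_1=0$ and $y_2=\pi/4$. We build the three pieces from spectral data, as in the three spectra problem (Pivovarchik 1999, Gesztesy and Simon 1999), in such a way that $D$ is rational.

A function has *weight* $\gamma$ at $\lambda$ if its principal part there is $\gamma/(\lambda-E)$. A dot denotes $d/dE$.

We use the Gelfand–Levitan theorem in the following form (Freiling and Yurko 2001, Theorem 1.5.2 and Remark 1.5.1; see also Guliyev 2020a).

> Let $\omega_n=(n+1)\pi/\Lambda$, or let $\omega_n=(n+\frac12)\pi/\Lambda$, for $n\ge0$. Let $0<z_0<z_1<\cdots$ and $\gamma_n>0$. Suppose that, for large $n$, both $z_n/\omega_n^2$ and $\Lambda\gamma_n/2\omega_n^2$ are given by convergent power series in $\omega_n^{-2}$ with constant term 1. Then there is a real potential $q\in C^\infty[0,\Lambda]$ whose Weyl function at 0 has exactly the poles $z_n$, with weights $\gamma_n$. The condition at $\Lambda$ is Dirichlet in the first case and Robin in the second.

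The cited theorem gives $q\in L^2$. To obtain smoothness, note that the Gelfand–Levitan kernel is $K(|x-x'|)-K(x+x')$, where

$$K(u)=\sum_n\Big[\frac{\gamma_n}{2z_n}\cos\sqrt{z_n}\,u-\frac1\Lambda\cos\omega_nu\Big].$$

Expansion in $1/\omega_n$ gives polynomial multiples of the series $\sum_n\omega_n^{-2l}\cos\omega_nu$ and $\sum_n\omega_n^{1-2l}\sin\omega_nu$, with a remainder of any desired smoothness. These series are polynomials on $(0,2\Lambda)$. So $K$ extends smoothly to $[0,2\Lambda]$, and $q$ inherits this smoothness (Levitan and Gasymov 1964).

### The input

Take a one-gap Lamé operator of period $\pi/4$, with spectrum $[e_0,e_1]\cup[e_3,\infty)$ and $e_0>0$ (Magnus and Winkler 1966). Let $2\cos\theta(E)$ be its discriminant. The phase $\theta$ increases from 0 to $\pi$ on the first band, and from $\pi$ to $\infty$ on the second. For $j\ne4$ define $\lambda_j$ by $\theta(\lambda_j)=j\pi/4$.

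The entire function $\sin^2\theta$ has simple zeros at $e_0,e_1,e_3$, double zeros at $\lambda_8,\lambda_{12},\dots$, and no other zeros. Choose any $e$ in the gap and put

$$r=\frac{4(E-e_0)(E-e_1)(E-e_3)}{(E-e)^2},\qquad s=\frac{2\sin\theta}{\sqrt r},\qquad Y=\frac{\sin\theta}s. \tag{9}$$

Define $\mu$ by $\theta(\mu)=\pi/6$. Steps 1–3 below use only the form of $r$ and the following properties.

- **(P1)** For large $|E|$, the functions $4\theta/\pi\sqrt E$ and $Y/\sqrt E$ are real convergent power series in $1/E$ with constant term 1.
- **(P2)** The functions $\cos\theta$ and $s$ are entire. The zeros of $\cos\theta\cos2\theta$ are the $\lambda_j$ with $4\nmid j$. The zeros of $s$ are $e,\lambda_8,\lambda_{12},\dots$. All these zeros are simple.
- **(P3)** $0<e_0<e_1<e<e_3<\lambda_5$, $\lambda_3<e$ and $0<\mu<e$.
- **(P4)** $rs^2=1$ at $\mu$, and $rs^2>1$ at $\lambda_5,\lambda_7,\dots$.

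Property (P4) holds because $rs^2=4\sin^2\theta$. By (P1), $|\mathrm{Im}\,\theta|\ge c\,|\mathrm{Im}\,E|/\sqrt{|E|}$ for large $|E|$. Hence $Y\cot\theta$ and $Y\cot2\theta$ are tempered. As $E=-\kappa^2\to-\infty$, both cotangents tend exponentially fast to $-i$.

### Step 1: the middle and right pieces

Define

$$\rho=\frac{(E-\mu)(E-\lambda_2)}{(E-\lambda_1)(E-\lambda_3)},\qquad \Phi=-\frac{\rho\cos2\theta}{s\cos\theta}=-2Y\rho\cot2\theta,\qquad g=-\frac1\Phi .$$

The zeros $\mu,\lambda_5,\lambda_7,\dots$ of $\Phi$ interlace its poles $e,\lambda_6,\lambda_8,\dots$. Also $\Phi=-2\kappa+O(1/\kappa)$ at $-\infty$. So all weights of $\Phi$ and of $g$ are positive.

For even $j\ge6$, the weight of $\Phi$ at $\lambda_j$ is $Y\rho/\dot\theta\sim8j^2/\pi$. For odd $j\ge5$, the weight of $g$ is $1/(4Y\rho\dot\theta)$. Let $\gamma$ be the weight of $\Phi$ at $e$, and let $0<\tau<1$.

By (P1), the inverse theorem applies with $\Lambda=\pi/4$. We use it twice, measuring distance from $\pi/4$.

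- Choose $V$ on $[0,\pi/4]$ so that $M_1$ has weight $\tau\gamma$ at $e$ and the weights of $\Phi$ at $\lambda_8,\lambda_{12},\dots$.
- Choose $V$ on $[\pi/4,\pi/2]$, and a Robin condition, so that $M_2$ has weight $(1-\tau)\gamma$ at $e$ and the weights of $\Phi$ at $\lambda_6,\lambda_{10},\dots$.

Then $M_1+M_2-\Phi$ is entire and tempered, and it tends to zero at $-\infty$. Hence $M_1+M_2=\Phi$.

By Hadamard's theorem $f_1(\pi/4)=s$, since both functions have order $1/2$, the same zeros and the same asymptotics at $-\infty$. Let $f_0$ be the solution with $f_0(0)=1$ and $f_0'(0)=0$, and put $c=f_0(\pi/4)$. We have $F_b/F_b(0)=f_0+M_b(0)f_1$, so the first identity in (8) gives

$$M_b(0)=\frac g{s^2}-\frac cs. \tag{10}$$

At a zero of $s$ we have $c\,f_1'(\pi/4)=1$. If $M_1$ and $\Phi$ have the weights $\beta$ and $\beta'$ there, then $-c/s$ has weight $1/(\beta\dot s^2)$ and $g/s^2$ has weight $-1/(\beta'\dot s^2)$. These cancel at $\lambda_8,\lambda_{12},\dots$. At $e$ they leave the weight $(\tau^{-1}-1)/(\gamma\dot s(e)^2)$.

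### Step 2: the left piece

We want $M_a(0)$ to equal

$$M:=rg-M_b(0)=(r-s^{-2})\,g+c/s .$$

By (P4), $M$ is regular at $\mu$. Its only poles are $e$ and $\lambda_5,\lambda_7,\dots$. The weight at $e$ is

$$\frac1\gamma\Big[4(e-e_0)(e-e_1)(e_3-e)-\frac{\tau^{-1}-1}{\dot s(e)^2}\Big],$$

and we take $\tau$ close enough to 1 to make it positive. At $\lambda_j$ with odd $j\ge5$ we have $s^2=1/(2Y^2)$. The weight there is

$$(rs^2-1)\,\frac Y{2\rho\dot\theta}\sim\frac{4j^2}\pi,$$

which is positive by (P4).

Add an auxiliary pole of weight 1 at $\mu$. The inverse theorem, with $\Lambda=\pi/2$, gives a smooth Robin problem with potential $q$ and levels $\mu,e,\lambda_5,\lambda_7,\dots$.

We remove the auxiliary pole by double commutation (Gesztesy and Teschl 1996). Let $\chi$ be the normalized ground state, so that $\chi'(0)^2=1$. Let $F$ be a solution satisfying the Robin condition. Put

$$I(x)=\int_x^\Lambda\chi^2,\qquad \hat q=q-2(\log I)'',\qquad \hat F=F-\frac\chi I\int_x^\Lambda\chi F .$$

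Then $\hat F$ solves the equation with potential $\hat q$ at the same energy. Since $\chi(\Lambda)\ne0$, the function $\hat q-2(\Lambda-x)^{-2}$ is smooth on $[0,\Lambda]$. The function $\hat F$ is bounded, so it is the Weyl solution. Green's formula gives $\int_0^\Lambda\chi F=\chi'(0)F(0)/(\mu-E)$, and therefore

$$\frac{\hat F'(0)}{\hat F(0)}=\frac{F'(0)}{F(0)}-\frac1{\mu-E}.$$

Set $V(x)=\hat q(-x)$ for $x<0$. Now $M_a(0)-M$ is entire and tempered. It tends to zero at $-\infty$, because $rg=-2\kappa+O(1/\kappa)$. Hence $M_a(0)=M$.

### Step 3: the two spectra

The three pieces have the following levels.

| piece | ground level | other levels |
|---|---|---|
| $(-\pi/2,0)$ | $e$ | $\lambda_5,\lambda_7,\lambda_9,\dots$ |
| $(0,\pi/4)$ | $e$ | $\lambda_8,\lambda_{12},\lambda_{16},\dots$ |
| $(\pi/4,\pi/2)$ | $e$ | $\lambda_6,\lambda_{10},\lambda_{14},\dots$ |

Suitable multiples of the three ground states join into an eigenfunction of $H_-$ whose only nodes are $0$ and $\pi/4$. This is $\psi_2$. By (8),

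$$D=\frac1{rg\,\Phi}=-\frac1r .$$

The order of $D$ at any energy is the number of pieces having that level, minus its multiplicity in $H_-$. Together with Lemma 1, this gives

$$\sigma(H_-)=\{e_0,e_1,e,e_3,\lambda_5,\lambda_6,\dots\},\qquad \sigma(H_+)=\{\lambda_5,\lambda_6,\dots\}, \tag{11}$$

with every level simple. Exactly the lowest four levels are lost.

### Step 4: smoothness at the nodes

Suppose that $V$ is smooth on each side of a point $y$. The Riccati equation gives an asymptotic series $-\kappa+\sum_{n\ge1}c_n\kappa^{-n}$ for the Weyl function on either side. The coefficient $c_n$ is a nonzero multiple of the one-sided derivative $V^{(n-1)}(y)$, plus a polynomial in lower derivatives. Reflection multiplies $c_n$ by $(-1)^{n+1}$. Thus $V$ is smooth at $y$ if the two series have equal odd parts and opposite even parts.

At $\pi/4$, the function $h_1=M_1+Y\rho\cot\theta$ is tempered and has finitely many poles, so it is rational. Using $M_2=\Phi-M_1$, we find

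$$M_1\sim iY\rho+h_1,\qquad M_2\sim iY\rho-h_1 .$$

Here $iY\rho$ is odd in $\kappa$ and $h_1$ is even. So $V$ is smooth at $\pi/4$.

At $\lambda_8,\lambda_{12},\dots$ the function $-c/s$ has the weight $Y/(\rho\dot\theta)$. Hence $h_0=-c/s+Y\rho^{-1}\cot\theta$ is rational as well. In (10), the term $g/s^2$ is exponentially small at $-\infty$. Since $r=4Y^2$, we have $rg\sim2iY/\rho$. Therefore

$$M_b(0)\sim iY/\rho+h_0,\qquad M_a(0)\sim iY/\rho-h_0 .$$

So $V$ is smooth at 0. This proves Theorem 1(d). ∎

### An example with integer levels

In place of the Lamé input, take

$$\theta=\frac\pi4\sqrt E,\qquad s=\frac{\sin\theta}{\sqrt E},\qquad r=\frac{4(E-2)(E-8)(E-22)}{(E-16)^2},\qquad \mu=4 .$$

Then $\lambda_j=j^2$ and $Y=\sqrt E$, and (P1)–(P3) are immediate. For (P4), we have $r(4)=4$ and $s(4)=1/2$. At the odd squares,

$$rs^2-1=\frac{E^3-32E^2+216E-704}{E(E-16)^2}.$$

The numerator equals 321 at $E=25$ and increases beyond that point. Steps 1–3 therefore give

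$$\sigma(H_-)=\{2,8,16,22,25,36,49,\dots\},\qquad \sigma(H_+)=\{25,36,49,\dots\}.$$

Step 4 applies unchanged at $\pi/4$. Since $r=4Y^2(1+O(E^{-2}))$, the two series at 0 match through order $\kappa^{-2}$. This potential is thus $C^1$.

## 4 Discussion and conclusions

For Hamiltonians with discrete spectrum bounded below, the question raised by Robnik's construction now has a complete answer. An excited generating state can give isospectrality up to finitely many levels only for $m=2$ on a bounded interval. The smallest possible number of lost levels is four, and smooth potentials attain it.

The mechanism in the exceptional case differs from ordinary susy. No single branch carries the spectrum. The three branches carry one half, one quarter and one quarter of it, without overlap.

The harmonic oscillator lives on the whole line, so each of its rational partners with $m\ge1$ loses infinitely many levels. By Theorem 2, transformations of higher order do not avoid this as long as a real singularity remains.

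Two points remain open. We have shown that (2) is necessary for integrable smooth potentials, but we have not shown that it can be realized for $p\ge4$. We also do not know the best constant in Theorem 1(c).
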